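\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\Qbar{\overline{\mathbb Q}}
\def\Ocal{{\mathcal O}}
\def\Bcal{{\mathcal B}}
\def\Lcal{{\mathcal L}}
\def\Rat{\mathrm{Rat}}
\def\Res{\mathrm{Res}}
\def\AZ{\mathrm{AZ}}
\def\Pberk{\mathbf{P}^1_v}

\title[Height Bounds for Canonical Adelic Measures]{Sharp Height Bounds for the Norm\\ of a Canonical Adelic Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu_f$ be the canonical adelic measure of a rational map $f$ of degree $d$. Oberly showed that $\frac d2\|\mu_f\|^2$ is commensurate with the height $h(f)$, with slopes $d/(\sqrt d\pm1)^2$, and suggested that both slopes might be replaced by $1$. We show that the optimal upper slope is $d/(d-1)$, while the optimal lower slope is $1-d^{-1/2}+O(d^{-1})$ over every number field. Over $\Qbar$ we determine the lower slope to within $3/d^2$ for all $d\geq14$. For quadratic maps we determine it exactly: it is $8/15$. The same slopes govern the Arakelov--Zhang pairing with a fixed map.
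\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a rational map of degree $d\geq2$ defined over a number field $K$. At each place $v$ of $K$, the map $f$ has a canonical probability measure $\mu_{f,v}$ on the Berkovich projective line $\Pberk$. Building on work of Favre--Rivera-Letelier \cite{FRL} and Baker--Rumely \cite{BR06}, Oberly \cite{Ob} introduced a family of inner products on adelic measures. The basic member of this family gives $\mu_f=(\mu_{f,v})_v$ the squared norm
\[ \|\mu_f\|^2=\sum_{v\in M_K} r_v\iint \log\frac1{\|z,w\|_v}\,d\mu_{f,v}(z)\,d\mu_{f,v}(w), \]
where $\|\cdot,\cdot\|_v$ is the spherical kernel and $r_v=[K_v:\Q_v]/[K:\Q]$. Let $h(f)$ be the Arakelov height of $f$ as a point of $\Rat_d\subset\P^{2d+1}$. Neither quantity depends on $K$. The main theorem of \cite{Ob} (Theorems 1.3 and 5.2 there) is the comparison
\begin{equation}\label{eq: oberly}
\frac{d}{(\sqrt d+1)^2}\,h(f)-O(d)\leq\frac d2\|\mu_f\|^2\leq\frac{d}{(\sqrt d-1)^2}\,h(f)+O(d).
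\end{equation}
Oberly also proved that $\frac d2\|\mu_f\|^2=h(f)+O_d(1)$ for monic polynomials, and raised the possibility that this holds for all rational maps \cite[\S6.3]{Ob}.

Our first theorem improves both slopes in (\ref{eq: oberly}) and keeps the error terms linear in $d$. Throughout, $j$ denotes the integer nearest to $\sqrt d$, so that $j(j-1)<d\leq j(j+1)$, and
\[ \theta_d=\frac{2j}{d+j(j-1)},\qquad \kappa_d=\frac d{d-1}-\theta_d=1-\frac1{\sqrt d}+\frac1{2d}+O(d^{-3/2}). \]

\begin{thm}\label{thm: main}
There is an absolute constant $C$ such that every $f\in\Rat_d(\Qbar)$ with $d\geq4$ satisfies
\[ \Big(\kappa_d-\frac3{d^2}\Big)h(f)-Cd\leq\frac d2\|\mu_f\|^2\leq\frac d{d-1}\,h(f)+\frac d2. \]
The upper bound holds for all $d\geq2$.
\end{thm}

The upper bound is elementary, and the substance lies in the lower bound. To measure how close these bounds are to the truth, let $K$ be a number field or $\Qbar$, and let $c_d^-(K)$ and $c_d^+(K)$ be the lower and upper limits of
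\[ \frac{\frac d2\|\mu_f\|^2}{h(f)}\qquad\text{as } h(f)\to\infty \text{ with } f\in\Rat_d(K). \]
These are the optimal slopes over $K$.

\begin{thm}\label{thm: sharp}
Let $K$ be a number field or $\Qbar$.
\begin{enumerate}
\item For all $d\geq2$, we have $c_d^+(K)=d/(d-1)$.
\item For $d\geq4$, we have $c_d^-(K)\leq d(d+1-\lfloor\sqrt d\rfloor)/(d^2-1)$. Hence $c_d^-(K)=1-d^{-1/2}+O(d^{-1})$.
\item For $d\geq14$, we have $\kappa_d-3/d^2\leq c_d^-(\Qbar)<\kappa_d$.
\end{enumerate}
\end{thm}

In particular, there is no degree in which $\frac d2\|\mu_f\|^2-h(f)$ is bounded. The maps $az^{d}$ and $az^{-d}$ have slopes $d/(d-1)$ and $d/(d+1)$, and one might expect these to be the extremes. The theorem shows that the two sides behave differently: a loss of order $d^{-1/2}$ really occurs, but only in the lower bound. For quadratic maps, (\ref{eq: oberly}) gives the slopes $0.343\ldots$ and $11.65\ldots$, and we find both optimal values.

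\begin{thm}\label{thm: quadratic}
If $K$ is a number field or $\Qbar$, then $c_2^-(K)=8/15$ and $c_2^+(K)=2$.
\end{thm}

In the remaining degree $d=3$, Proposition \ref{prop: cubic} raises the lower slope from $3/(4+2\sqrt3)$ to $3/(4+2\sqrt2)$.

The proof of (\ref{eq: oberly}) rests on the triangle inequality for $\|\cdot\|$. We instead write $\frac d2\|\mu_f\|^2$ as $\frac d{d-1}h(f)$ minus a sum of local terms, which record the cancellation that occurs when $f$ is iterated. We bound each local term by the resultant and then apply the product formula. Most of the cancellation occurs in the second iterate $f^2=f\circ f$, for which the method gives an exact answer.

\begin{thm}\label{thm: iterate}
For $d\geq4$ and $f\in\Rat_d(\Qbar)$, we have $h(f^2)\geq(d+1-d\theta_d)h(f)-O(d^2)$. For $d\geq14$, the coefficient of $h(f)$ cannot be increased, whatever the additive constant.
\end{thm}

Each of the other norms $\|\cdot\|_{\lambda,t}$ of \cite{Ob} satisfies $\|\mu_f\|^2_{\lambda,t}=\|\mu_f\|^2+O_{\lambda,t}(1)$ \cite[Proposition 3.2]{Ob}, so all of our slopes apply to these norms as well. Likewise, Fili's formula \cite{Fi} for the Arakelov--Zhang pairing gives $2(f,g)_{\AZ}=\|\mu_f\|^2+O_g(1)$; see \cite[\S5.6]{Ob}. We obtain the following sharpening of \cite[Corollary 1.4]{Ob}.

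\begin{cor}
Fix a rational map $g$ over $\Qbar$ of degree at least $2$. For $d\geq4$ and $f\in\Rat_d(\Qbar)$,
\[ \Big(\kappa_d-\frac3{d^2}\Big)h(f)-O_g(d)\leq d\,(f,g)_{\AZ}\leq\frac d{d-1}h(f)+O_g(d). \]
For every $d\geq2$, the lower and upper limits of $d(f,g)_{\AZ}/h(f)$ on $\Rat_d(K)$ are $c_d^-(K)$ and $c_d^+(K)$.
\end{cor}

The closest earlier result that we know is (\ref{eq: oberly}). Kawaguchi and Silverman \cite{KS} compare $h(f)$ with the uniform distance between the canonical height of $f$ and the Weil height. Petsche, Szpiro, and Tucker \cite{PST} estimate the pairing with $z^2$ in several families. Lower bounds in which both maps vary are due to DeMarco, Krieger, and Ye \cite{DKY1,DKY2}, and more recently to Gong and Yap \cite{GY} and Ji and Yap \cite{JY}; these works concern uniformity rather than optimal slopes. On the local side, the resultant was studied as a function on the Berkovich line by Rumely \cite{Ru}. Okuyama \cite{Ok} gave a geometric formula for this function, and Jacobs \cite{Ja} showed that the normalized resultants of the iterates converge to the diagonal Arakelov--Green's function. Our local inequalities bound the limit of Jacobs's sequence from below in terms of its first term.

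\begin{rem}
We do not determine $c_d^-$ exactly for any $d\geq3$. The examples behind Theorem \ref{thm: sharp}(3) are defined over varying number fields, so for a fixed number field we know $c_d^-(K)$ only up to $O(1/d)$.
\end{rem}

\subsection{Outline}
Section \ref{sec: prelim} gives a formula for the norm and settles the upper slope. The lower bounds in Theorems \ref{thm: main} and \ref{thm: iterate} are proved in Section \ref{sec: lower}, and the lower bound in Theorem \ref{thm: quadratic} in Section \ref{sec: quadratic}. Section \ref{sec: examples} constructs the families which bound $c_d^-$ from above.

\section{Preliminaries}\label{sec: prelim}

Put $\varepsilon_v=1$ if $v$ is Archimedean and $\varepsilon_v=0$ otherwise. Vectors over $\C_v$ carry the Euclidean norm in the first case and the maximum norm in the second. For $z\in\P^1(\C_v)$, the letter $Z$ denotes a lift of norm one, and the point $0$ has lift $(0,1)$. We write $(z|w)=-\log\|z,w\|_v=-\log|Z\wedge W|_v$. The triangle inequality gives
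\begin{equation}\label{eq: triangle}
(z|w)\geq\min\{(z|x),(x|w)\}-\varepsilon_v\log2.
\end{equation}
Let $\lambda_v$ be the spherical probability measure if $v$ is Archimedean, and the point mass at the Gauss point otherwise. Then $\int(z|w)\,d\lambda_v(z)=\varepsilon_v/2$ for every $w$. Functions on $\P^1(\C_v)$, and inequalities between them, are extended to $\Pberk$ by continuity.

A \emph{lift} of $f$ is a pair $F=(F_1,F_2)$ of coprime binary forms of degree $d$ inducing $f$. If $|F|_v$ is the norm of its coefficient vector, then $h(f)=\sum_vr_v\log|F|_v$.

\subsection{A Formula for the Norm}
Given a lift $F$ and a place $v$, set
\[ u(z)=-\log\|F(Z)\|,\qquad u_n=\int u\circ f^n\,d\lambda_v,\qquad R=-\log|\Res(F)|_v. \]
We add a subscript $v$ when needed. The function $G=-\sum_{n\geq0}d^{-n-1}u\circ f^n$ is continuous on $\Pberk$, and $G(z)=\lim d^{-n}\log\|F^n(Z)\|$. We use the following result of DeMarco \cite{De03} and Baker--Rumely \cite{BR06}, \cite[\S10.2]{BR10}: the Arakelov--Green's function
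\begin{equation}\label{eq: green}
g(z,w)=(z|w)+G(z)+G(w)+\frac{R}{d(d-1)}
\end{equation}
satisfies $\int g(z,w)\,d\mu_{f,v}(w)=0$ for all $z$. This holds over $\C$ and over any complete, algebraically closed, nontrivially valued non-Archimedean field.

\begin{prop}\label{prop: formula}
For any lift $F$ defined over $K$,
\[ \frac12\|\mu_f\|^2=\frac12+\sum_vr_v\int G_v\,d\lambda_v=\frac12-\sum_vr_v\sum_{n\geq0}d^{-n-1}u_{n,v}. \]
\end{prop}

\begin{proof}
Write $\mu=\mu_{f,v}$. The integrals of (\ref{eq: green}) against $\mu\otimes\mu$ and against $\lambda_v\otimes\mu$ both vanish. Subtracting twice the second from the first gives
\[ \iint(z|w)\,d\mu\,d\mu=\varepsilon_v+2\int G\,d\lambda_v+\frac R{d(d-1)}. \]
Multiply by $r_v$, sum over $v$, and use the product formula.
\end{proof}

\subsection{The Upper Slope}
We have $\|F(Z)\|\leq|F|_v$ at every place, by the Cauchy--Schwarz inequality when $v$ is Archimedean. Thus $-u_{n,v}\leq\log|F|_v$, and Proposition \ref{prop: formula} yields $\frac12\|\mu_f\|^2\leq\frac12+h(f)/(d-1)$. This is the upper bound of Theorem \ref{thm: main}. Since $\mu_{f^n}=\mu_f$, it also gives
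\begin{equation}\label{eq: upper}
\frac12\|\mu_f\|^2\leq\frac12+\frac{h(f^n)}{d^n-1}\qquad(n\geq1).
\end{equation}

Now let $F=(aX^d,Y^d)$ with $a$ a positive integer, so that $h(f)=\log a+O(1)$. At finite places, $G$ vanishes at the Gauss point. At the infinite place, $G(z)\geq\frac{\log a}{d-1}-(z|0)$. Hence $\frac12\|\mu_f\|^2\geq\frac{\log a}{d-1}$, which proves Theorem \ref{thm: sharp}(1).

\section{Comparison with the Arakelov Height: Degree at Least Three}\label{sec: lower}

\subsection{A Local Inequality}
Fix a place $v$. In this subsection, \emph{every term $O(\cdot)$ is zero if $v$ is non-Archimedean}, and has an absolute implied constant if $v$ is Archimedean. Put
\[ S=\sum_{n\geq1}d^{1-n}u_n,\qquad \psi(N)=\Big\lfloor\frac{(N+1)^2}4\Big\rfloor. \]

\begin{prop}\label{prop: local}
Let $F$ be a lift over $\C_v$ with $|F|_v=1$. Then $u_0=O(d)$, and there is a number $L\geq0$ such that, for all integers $1\leq N\leq d-1$,
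\begin{align}
Nu_1&\leq R+\big(\psi(N)-d\big)L+O(Nd^2),\label{eq: local first}\\
NS&\leq R+\Big(\psi(N)+\frac{3N}{2(d-1)}-d\Big)L+O(Nd^2).\label{eq: local all}
\end{align}
\end{prop}

At a finite place, $L$ is the length of the segment from the Gauss point to its image. The idea is to project the zeros and poles of $f$ onto this segment.

We need two standard facts. Let $H=\sum H_iX^iY^{d-i}$ be a nonzero form with roots $\gamma_1,\dots,\gamma_d$. Write $H$ as a product of linear forms, and let $M(H)$ be the product of their norms. Then $M$ is invariant under linear isometries of $\C_v^2$, and
\begin{align}
-\log|H(Z)|&=-\log M(H)+\sum_i(z|\gamma_i),\label{eq: roots}\\
\min_i\big(is-\log|H_i|\big)&=-\log M(H)+\sum_i\min\{s,(\gamma_i|0)\}+O(d)\qquad(s\geq0).\label{eq: newton}
\end{align}
The second is Gauss's lemma at finite places, and Gelfond's inequality for $H(e^{-s}X,Y)$ at infinite places. In particular, $\log M(H)=\log\max_i|H_i|+O(d)$.

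\begin{proof}[Proof of Proposition \ref{prop: local}]
\emph{Step 1: coordinates.} Conjugating $F$ by a linear isometry does not change $R$ or the $u_n$. Multiplying $F$ by a scalar of size $e^{O(d)}$ changes each $u_n$ by $O(d)$ and $R$ by $O(d^2)$. So both operations are allowed.

For a unit vector $W$, let $F_W=W_2F_1-W_1F_2$. The function $W\mapsto M(F_W)$ attains its minimum, by compactness at infinite places and by row reduction of the coefficient matrix at finite places. After conjugating, we may assume that the minimum is attained at $(0,1)$. After rescaling by $e^{O(d)}$, we then have
\[ M(F_2)=1,\qquad M(F_1)=|\tau|=e^{-L} \]
for some $\tau\in\C_v$ and $L\geq0$. Since $-O(1)\leq u(z)\leq-\log|F_2(Z)|$, equation (\ref{eq: roots}) gives $u_0=O(d)$. Define
\[ \pi(z)=\min\{L,(z|0)\}. \]
By minimality, $M(F_W)\geq M(F_1)=e^{-L}$. The identity $W_1F_2=W_2F_1-F_W$ then shows that $|W_1|\leq e^{O(d)}M(F_W)$. Thus $-\log M(F_W)\leq\pi(w)+O(d)$. As $(f(z)|w)=-u(z)-\log|F_W(Z)|$, we conclude from (\ref{eq: roots}) that
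\begin{equation}\label{eq: image}
\int(f(z)|w)\,d\lambda_v(z)\leq\pi(w)+O(d)\qquad\text{for all }w\in\P^1(\C_v).
\end{equation}

\emph{Step 2: zeros and poles.} Put $P=F_1+c\tau F_2$ and $Q=F_2+cF_1$, with $c$ chosen so that, up to factors $e^{O(d)}$,
\[ |P_i|=\max(|F_{1,i}|,|\tau F_{2,i}|),\qquad |Q_i|=\max(|F_{1,i}|,|F_{2,i}|),\qquad |1-c^2\tau|=1. \]
At a finite place, any unit $c$ outside finitely many residue classes will do. At an infinite place, take $|c|=1/2$, with $c$ at distance $\gg1/d$ from the at most $2d+2$ values at which some coefficient cancels.

Let $\alpha_1,\dots,\alpha_d$ be the roots of $Q$ and $\beta_1,\dots,\beta_d$ those of $P$. For $0\leq s\leq L$, set
\[ A(s)=\sum_i\min\{s,\pi(\alpha_i)\},\qquad B(s)=\sum_k\min\{s,\pi(\beta_k)\}. \]
We have $\log M(Q)=O(d)$ and $\log M(P)=-L+O(d)$. Also $|\tau Q_i|\leq|P_i|\leq|Q_i|$ up to factors $e^{O(d)}$. So (\ref{eq: newton}) gives
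\begin{equation}\label{eq: AB}
B(s)-O(d)\leq A(s)\leq L+B(s)+O(d).
\end{equation}
Next, $u(z)+\pi(f(z))=-\log\max(|F_1(Z)|,|\tau|\,\|F(Z)\|)\leq-\log|P(Z)|+O(1)$, and $u(z)\leq-\log|Q(Z)|+O(1)$. By (\ref{eq: roots}),
\begin{equation}\label{eq: pointwise}
u(z)\leq\sum_i(z|\alpha_i)+O(d),\qquad u(z)+\pi(f(z))\leq L+\sum_k(z|\beta_k)+O(d).
\end{equation}
Let $\sigma_n=\int\pi\circ f^n\,d\lambda_v\in[0,L]$. Evaluating (\ref{eq: pointwise}) at $f(z)$, integrating, and using (\ref{eq: image}), we find
\begin{equation}\label{eq: u1}
u_1\leq A(L)+O(d^2),\qquad u_1+\sigma_2\leq L+B(L)+O(d^2).
\end{equation}

\emph{Step 3: the part off the segment.} Let
\[ [z,w]=\max\big\{0,\ (z|w)-\min\{\pi(z),\pi(w)\}\big\}. \]
By (\ref{eq: triangle}), we have $(z|w)=\min\{\pi(z),\pi(w)\}+[z,w]+O(1)$. Again by (\ref{eq: triangle}), if $[z,w]>\varepsilon_v\log2$ then $|\pi(z)-\pi(w)|\leq\varepsilon_v\log2$. It follows that
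\[ \min\{[z,\alpha],[z,\beta]\}\leq[\alpha,\beta]+O(1). \]
Indeed, either the left side is at most $\varepsilon_v\log2$, or the three values of $\pi$ agree up to $O(1)$ and (\ref{eq: triangle}) applies.

Put $\xi=\sum_{i,k}[\alpha_i,\beta_k]\geq0$. We have $\Res(P,Q)=(1-c^2\tau)^d\Res(F)$ and $|\Res(P,Q)|=M(P)^dM(Q)^d\prod\|\alpha_i,\beta_k\|_v$. Therefore
\begin{equation}\label{eq: resultant}
R=dL+\sum_{i,k}(\alpha_i|\beta_k)+O(d^2)=dL+\int_0^LA'(s)B'(s)\,ds+\xi+O(d^2).
\end{equation}
Nonnegative numbers satisfy $\min(\sum x_i,\sum y_k)\leq\sum_{i,k}\min(x_i,y_k)$. So for each $z$, one of the sums $\sum_i[z,\alpha_i]$ and $\sum_k[z,\beta_k]$ is at most $\xi+O(d^2)$. By (\ref{eq: pointwise}), at least one of
\[ u(z)\leq A(\pi(z))+\xi+O(d^2),\qquad u(z)+\pi(f(z))\leq L+B(\pi(z))+\xi+O(d^2) \]
holds. In view of (\ref{eq: AB}) and $0\leq\pi\leq L$, either alternative implies both of
\begin{align}
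u(z)+\pi(f(z))&\leq L+A(\pi(z))+\xi+O(d^2),\label{eq: tail A}\\
u(z)&\leq L+B(\pi(z))+\xi+O(d^2).\label{eq: tail B}
\end{align}

\emph{Step 4: the first term.} Among the $2d$ roots, select $N$ at which $\pi$ is largest, breaking ties arbitrarily. Say that $p$ of them are $\alpha$'s and $q=N-p$ are $\beta$'s. Note that $p(q+1)$ and $(p+1)q$ are both at most $\psi(N)$.

The integers $A'(s)$ and $B'(s)$ count the roots of each kind with $\pi>s$. The set of such roots either contains the selected set or is contained in it. Hence $(A'-p)(B'-q)\geq0$ almost everywhere. Let $\omega\geq0$ be the integral of this product over $[0,L]$. Then
\[ \int_0^LA'B'\,ds=qA(L)+pB(L)-pqL+\omega. \]
Inserting this in (\ref{eq: resultant}) and using (\ref{eq: u1}) gives
\begin{equation}\label{eq: key}
Nu_1+p\sigma_2+\xi+\omega\leq R+\big(p(q+1)-d\big)L+O(Nd^2).
\end{equation}
This proves (\ref{eq: local first}).

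\emph{Step 5: the remaining terms.} The sets $\{A'>p\}$ and $\{B'>q\}$ are initial intervals of $[0,L]$, so one contains the other.

Suppose that the first lies in the second. As $B'-q\geq1$ there, we get $A(s)\leq ps+\omega$ for all $s$. By (\ref{eq: tail A}), $u_n\leq L+\xi+\omega+p\sigma_n-\sigma_{n+1}+O(d^2)$. Since $p\leq d$, summing over $n\geq2$ gives
\[ S-u_1\leq\frac{L+\xi+\omega}{d-1}+\frac{p\sigma_2}d+O(d). \]
Multiplying by $N\leq d-1$ and adding (\ref{eq: key}) proves (\ref{eq: local all}) in this case.

In the other case, $B(s)\leq qs+\omega$ for all $s$. Now (\ref{eq: tail B}), with $\sigma_n\leq L$ for $n\geq3$, gives
\[ S-u_1\leq\frac{L+\xi+\omega}{d-1}+\frac{q\sigma_2}d+\frac{qL}{d(d-1)}+O(d). \]
Combining this with (\ref{eq: key}), we obtain $NS\leq R+(\frac N{d-1}-d)L+T+O(Nd^2)$, where
\[ T=\Big(p(q+1)+\frac{Nq}{d(d-1)}\Big)L+\Big(\frac{Nq}d-p\Big)\sigma_2. \]
It remains to show that $T\leq(\psi(N)+\frac N{2(d-1)})L$. As $T$ is affine in $\sigma_2$, we check the two endpoints. If $\sigma_2=L$, then $T=(pq+\frac{Nq}{d-1})L\leq(p+1)qL$. If $\sigma_2=0$ and $q\leq p$, then $q\leq d/2$ and the claim is clear. If $\sigma_2=0$ and $q>p$, then $T\leq(p(q+1)+1)L\leq(p+1)qL$.
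\end{proof}

\subsection{The Global Lower Bounds}
Let $d\geq4$, and put
\[ \eta=\frac3{2(d-1)},\qquad\gamma=\frac{d+j(j-1)}{j+\eta},\qquad\gamma_0=\frac{d+j(j-1)}j=\frac2{\theta_d}. \]
We claim that $2j-2\leq\gamma\leq\gamma_0\leq\min(2j,d-1)$. The first inequality holds because $d-j(j-1)\geq1\geq3(j-1)/(d-1)$. The bound $\gamma_0\leq2j$ is equivalent to $d\leq j(j+1)$. Finally, $2j\leq d-1$ for $d\geq5$, and $\gamma_0=3$ for $d=4$.

For $N\in\{2j-2,2j-1,2j\}$ we have $\psi(N)=j(N+1-j)$. For these $N$, the coefficients of $L$ in (\ref{eq: local first}) and (\ref{eq: local all}) are $j(N-\gamma_0)$ and $(j+\eta)(N-\gamma)$. Take the convex combination of (\ref{eq: local all}) for $N=\lfloor\gamma\rfloor$ and $N=\lceil\gamma\rceil$ in which $N$ has mean $\gamma$, and treat (\ref{eq: local first}) likewise with $\gamma_0$. The terms in $L$ cancel, leaving
\begin{equation}\label{eq: local final}
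S_v\leq R_v/\gamma+O(\varepsilon_vd^2),\qquad u_{1,v}\leq R_v/\gamma_0+O(\varepsilon_vd^2).
\end{equation}

Fix a lift $F$ over $K$, and compute $u_{n,v}$, $S_v$ and $R_v$ from a multiple of $F$ which has norm one at $v$. The resultant has degree $2d$ in the coefficients, so the product formula gives $\sum_vr_vR_v=2d\,h(f)$. By Proposition \ref{prop: formula} and (\ref{eq: local final}),
\[ \frac d2\|\mu_f\|^2=\frac d2+\frac d{d-1}h(f)-\sum_vr_v\Big(u_{0,v}+\frac{S_v}d\Big)\geq\Big(\frac d{d-1}-\frac2\gamma\Big)h(f)-O(d). \]
Since
\[ \frac2\gamma=\theta_d+\frac3{(d-1)(d+j(j-1))}\leq\theta_d+\frac3{d^2}, \]
this completes the proof of Theorem \ref{thm: main}. Similarly,
\begin{align*}
h(f^2)\geq\sum_vr_v\int\log\|F^2(Z)\|_v\,d\lambda_v&=(d+1)h(f)-\sum_vr_v(du_{0,v}+u_{1,v})\\
&\geq(d+1-d\theta_d)h(f)-O(d^2),
\end{align*}
which is the inequality of Theorem \ref{thm: iterate}.

\subsection{Cubic Maps}
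In degree three we combine (\ref{eq: upper}) with Oberly's method.

\begin{prop}\label{prop: cubic}
For $f\in\Rat_3(\Qbar)$, we have $\frac32\|\mu_f\|^2\geq\frac3{4+2\sqrt2}h(f)-O(1)$.
\end{prop}

\begin{proof}
Let $\lambda=(\lambda_v)_v$, $\nu=\mu_f-\lambda$ and $T=\frac13f^*$. We use three facts from \cite[\S\S5.1--5.3]{Ob}. On adelic measures of mass zero, $T$ multiplies inner products by $1/3$. For an adelic probability measure $\mu$, we have $\|\mu-\lambda\|^2=\|\mu\|^2-\frac12$. Lastly, $3^n\|T^n\lambda\|^2=2h(f^n)+O_n(1)$. Since $T^n\lambda-\lambda=\nu-T^n\nu$, these facts give
\[ 2h(f^n)=(3^n+1)\|\nu\|^2-2\cdot3^n\langle\nu,T^n\nu\rangle+O_n(1). \]
Taking $n=2$ and using (\ref{eq: upper}), we get $\langle\nu,T^2\nu\rangle\leq\frac19\|\nu\|^2+O(1)$. Hence $\|\nu+3T^2\nu\|^2\leq\frac83\|\nu\|^2+O(1)$. By the Cauchy--Schwarz inequality,
\[ -6\langle\nu,T\nu\rangle=-3\langle\nu+3T^2\nu,T\nu\rangle\leq2\sqrt2\,\|\nu\|^2+O(1). \]
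The case $n=1$ now gives $2h(f)\leq(4+2\sqrt2)\|\nu\|^2+O(1)$.
\end{proof}

\section{Comparison with the Arakelov Height: Quadratic Maps}\label{sec: quadratic}

\subsection{Non-Archimedean Estimates}
Let $f$ be a quadratic map over the completed algebraic closure of a complete discretely valued field of residue characteristic zero. Let $\mu$ be its canonical measure, and let $\rho$ be the path metric on Berkovich hyperbolic space. Then $(z|w)$ is the length of the common part of the paths from the Gauss point to $z$ and to $w$.

Up to M\"obius transformations of the source and target, $f$ is $z\mapsto z^2$. It therefore maps the line $\Lambda$ joining its critical points bijectively onto a line $\Lambda'$, doubling lengths. Each component of the complement of $\Lambda'$ has two preimages. These are mapped isometrically onto it, and are exchanged by the deck involution $\iota$.

For a type II point $x$, put $r(x)=\rho(x,\Lambda)=\rho(f(x),\Lambda')$. Let $E(x)$ be the energy of $\mu-\delta_x$, that is, its double integral against $(z|w)$. With $g$ as in (\ref{eq: green}),
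\[ E(x)=g(x,x)=\int q_x(e)^2\,d\rho(e),\qquad\text{where } q_x(e)=\mu(\{z: e\text{ lies on the path from $x$ to $z$}\}). \]
Here $d\rho$ is length measure. The last expression follows from Fubini's theorem after moving the base point of the kernel to $x$, which does not affect the energy of a measure of mass zero.

Write $\mu-\delta_x=\frac12f^*(\mu-\delta_{f(x)})+\frac12(\delta_{\iota x}-\delta_x)$. The two summands are orthogonal, since $\iota$ fixes the first and negates the second. Pull-back by $f$ doubles energies, and $\rho(x,\iota x)=2r(x)$. Hence
\begin{equation}\label{eq: recursion}
2E(x)=E(f(x))+r(x).
\end{equation}

\begin{lem}\label{lem: half}
Every type II point $x$ satisfies $E(x)\leq2E(f(x))$.
\end{lem}

\begin{proof}
Let $y=f(x)$ and $q=q_y$, and let $J$ be the segment from $y$ to $\Lambda'$. By (\ref{eq: recursion}), we must show that $J$ has length at most $3E(y)$. Define
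\[ \varphi(t)=\min\{2t^2,\ 2(1-t)^2,\ \tfrac23-2t(1-t)\}\qquad(0\leq t\leq1), \]
and put $\Phi(e)=\varphi(q(e))$. As $0\leq\Phi\leq2q^2$, this function is integrable, and it vanishes off a countable union of segments. Almost every point $e$ of a segment is of type III and carries no mass, so it has two sides whose masses add up to $1$. Since $\varphi(t)=\varphi(1-t)$, either side may be used to compute $\Phi(e)$.

Let $\Lcal\Phi(e)=\sum_{f(e')=e}\Phi(e')/m_f(e')$, where $m_f$ is the local degree. Since $f$ stretches lengths by the factor $m_f$, we have $\int\Lcal\Phi\,d\rho=\int\Phi\,d\rho$. It is therefore enough to show that, almost everywhere,
\begin{equation}\label{eq: subsolution}
\Phi+\tfrac13\mathbf 1_J\leq q^2+\Lcal\Phi.
\end{equation}
If $e\in\Lambda'$, the two sides of its unique preimage have the same masses as those of $e$. So $\Lcal\Phi(e)=\Phi(e)/2$, and (\ref{eq: subsolution}) follows from $\Phi\leq2q^2$.

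If $e\notin\Lambda'$, let $t$ be the mass of the side of $e$ which misses $\Lambda'$. Each of the two preimages of $e$ has a side of mass $t/2$, so
\[ \Lcal\Phi(e)=2\varphi(t/2)=\min\{t^2,\tfrac13+(1-t)^2\}. \]
Off $J$ we have $t=q$, and $q^2+\Lcal\Phi=\min\{2q^2,\frac43-2q(1-q)\}\geq\Phi$. On $J$ we have $t=1-q$, and $q^2+\Lcal\Phi=\frac13+\min\{\frac23-2q(1-q),2q^2\}\geq\frac13+\Phi$.
\end{proof}

\begin{prop}\label{prop: quadratic local}
If $F$ is a lift of $f$ with $|F|=1$, then $-\log|F^n|\leq\frac{11}{60}2^nR$ for all $n\geq1$.
\end{prop}

\begin{proof}
Let $x_0$ be the Gauss point and $x_n=f^n(x_0)$. Write $E_n=E(x_n)$, $r_n=r(x_n)$ and $L_n=\rho(x_n,x_{n+1})$. By (\ref{eq: green}), we have $L_n=E_n+E_{n+1}-2g(x_n,x_{n+1})$. Together with (\ref{eq: recursion}), this gives
\begin{equation}\label{eq: L plus r}
L_n+r_n=3E_n-2g(x_n,x_{n+1}).
\end{equation}
Since $g$ is bounded below, so is the sequence $\Theta_n=\frac{15}4E_n-L_n-r_n$. We claim that $\Theta_0\geq0$.

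If $x_n$ and $x_{n+1}$ have the same projection to $\Lambda$, then $L_n\leq r_n+r_{n+1}$. By (\ref{eq: recursion}) and two applications of Lemma \ref{lem: half},
\[ L_n+r_n\leq2r_n+r_{n+1}=4E_n-E_{n+2}\leq\tfrac{15}4E_n, \]
so $\Theta_n\geq0$. If instead the projections are at distance $s>0$, then $L_n=r_n+r_{n+1}+s$ and $L_{n+1}=r_n+r_{n+1}+2s$. Thus $2(L_n+r_n)=3r_n+L_{n+1}+r_{n+1}$, and (\ref{eq: recursion}) gives $2\Theta_n=\Theta_{n+1}+\frac34r_n$. Consequently $\Theta_n<0$ implies $\Theta_{n+1}\leq2\Theta_n$. If $\Theta_0$ were negative, then $\Theta_n$ would tend to $-\infty$. This proves the claim.

As $u_0=0$, we have $G(x_1)=2G(x_0)$. So (\ref{eq: green}) gives $E_0=2G(x_0)+R/2$ and $g(x_0,x_1)=3G(x_0)+R/2$, and then (\ref{eq: L plus r}) gives $L_0+r_0=R/2$. The claim now reads $-G(x_0)\leq\frac{11}{60}R$. Since every $u_i$ is nonnegative,
\[ -\log|F^n|=\sum_{i<n}2^{n-1-i}u_i\leq-2^nG(x_0)\leq\tfrac{11}{60}2^nR.\qedhere \]
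\end{proof}

\subsection{Passage to Number Fields}
Fix $n\geq2$. The coefficients of $F^n$ are forms of degree $2^n-1$ on $\P^5$ with no common zero on $\Rat_2$. Choose a birational morphism from a smooth projective variety $V$ to $\P^5$, an isomorphism over $\Rat_2$, such that the ideal of these forms pulls back to the ideal of a divisor $\Bcal$. Let $\mathcal R$ be the pull-back of the quartic $\{\Res=0\}$.

Each prime divisor of $V$ defines a discrete valuation of residue characteristic zero on the function field of $\P^5$. Applying Proposition \ref{prop: quadratic local} to the generic quadratic map at each of these valuations shows that $\frac{11}{60}2^n\mathcal R-\Bcal$ is effective. Its support misses $\Rat_2$, so its height is bounded below on $\Rat_2(\Qbar)$. By the height machine \cite[Theorem B.3.2]{HS},
\[ h(f^n)=(2^n-1)h(f)-h_{\Bcal}(f)+O_n(1)\geq\big(\tfrac4{15}2^n-1\big)h(f)-O_n(1). \]
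Now apply Theorem \ref{thm: main} to $f^n$, which has degree $2^n$ and the same canonical measure as $f$. We obtain
\[ \|\mu_f\|^2\geq\big(\kappa_{2^n}-3\cdot4^{-n}\big)\big(\tfrac8{15}-2^{1-n}\big)h(f)-O_n(1). \]
Letting $n\to\infty$ shows that $c_2^-(\Qbar)\geq8/15$.

\section{Examples}\label{sec: examples}

Let $f_t$ be a nonconstant family of maps of degree $d$, parametrized by an open subset of a smooth projective curve over $\Qbar$. Let $D_n$ be the degree of the pull-back of $\Ocal(1)$ under $t\mapsto f_t^n\in\P^{2d^n+1}$. Then $h(f_t^n)/h(f_t)\to D_n/D_1$ as $h(f_t)\to\infty$ \cite[\S B.3]{HS}. So (\ref{eq: upper}) gives
\begin{equation}\label{eq: family}
c_d^-(\Qbar)\leq\frac{d\,D_n}{(d^n-1)D_1}.
\end{equation}
If $f_t\in\Q(t)(z)$, we may take $t\in\Q$, and the same bound holds for every $c_d^-(K)$. In this case $D_n$ is the degree in $t$ of the rational function $f_t^n(z)$.

The families below pass through degenerate maps whose constant value is a common zero of their two coordinates. DeMarco \cite{De05} identified these as the points of indeterminacy of iteration.

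\subsection{An Extremal Quadratic Family}
Let
\[ g_t(z)=t\,\frac{z+2}{z(z+1)},\qquad\phi_t(z)=-\frac{t(4+tz)}{2(1+tz)},\qquad f_t=\phi_t^{-1}\circ g_t\circ\phi_t. \]
At $t=0$ and $t=\infty$, the map $g_t$ has a period two degeneration of the kind studied by Epstein \cite{Ep} and Kiwi \cite{Ki}. Regard $z_n=g_t^n(\phi_t(z))$ as a rational function of $t$ over $\Q(z)$. With $P=4+tz$ and $Q=2(1+tz)$, we have
\[ z_1=-\frac{Q(2Q-tP)}{P(Q-tP)},\qquad f_t^n(z)=-\frac2t\cdot\frac{z_n+2t}{2z_n+t}. \]
Since $Q$ and $tP$ are coprime, $z_1$ has degree $3$. Its values at $t=0$ and $t=\infty$ are $-1$ and $-2$. Hence $z_1/t$ has degree $4$. So does $(z_1+2t)/(2z_1+t)$, whose values at $0$ and $\infty$ are $1/2$ and $2$. It follows that $D_1=5$.

The function $(z_1+2)/(z_1(z_1+1))$ has degree $6$, with a pole at $0$ and a zero at $\infty$. Therefore $\deg z_2\leq5$. Moreover
\[ g_t^2(z)=\frac{tw+2}{w(tw+1)},\qquad\text{where } w=\frac{z+2}{z(z+1)}, \]
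so $g_t^2$ has degree one in $t$. Thus $\deg z_{n+2}\leq4\deg z_n+1$, and by induction $\deg z_{2n}\leq(4^{n+1}-1)/3$. Hence $D_{2n}\leq(4^{n+1}+5)/3$. Letting $n\to\infty$ in (\ref{eq: family}) gives $c_2^-(K)\leq8/15$. With Section \ref{sec: quadratic} and Theorem \ref{thm: sharp}(1), this proves Theorem \ref{thm: quadratic}.

\subsection{Families over the Rational Numbers}
Let $d\geq4$ and $k=\lfloor\sqrt d\rfloor$. Choose $2k$ points $(z_i,t_i)\in\Q^2\subset\P^1\times\P^1$, with the $t_i$ distinct, satisfying two conditions. The forms of bidegree $(k,1)$ vanishing at the points should be spanned by two coprime forms, and the same should hold in bidegree $(1,k)$. Both conditions are Zariski open. The first holds when $k$ points lie on $t=0$, the others lie on $t=1$, and the $z_i$ are distinct. By symmetry the second is also nonempty, so a general choice satisfies both.

Let $P,Q$ span the first space. The curves $P=0$ and $Q=0$ have intersection number $2k$, so they meet only at the chosen points, and transversally. Hence $P(\cdot,t)$ and $Q(\cdot,t)$ are linearly independent for every $t\in\P^1$, since otherwise a single fiber would contribute at least $k\geq2$ to the intersection number.

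Let $b_1(t)X-a_1(t)Y$ and $b_2(t)X-a_2(t)Y$ span the second space, and let $A(t)$ be the matrix with columns $(a_1,b_1)$ and $(a_2,b_2)$. Its determinant is a nonzero form of degree $2k$ which vanishes at each $t_i$, so it has simple zeros there and no others. Thus $A(t_i)$ has rank one, and its image is spanned by $(z_i,1)$. For general rational linear forms $\ell_1,\ell_2$ in $X,Y$, put
\[ F=A(t)\begin{pmatrix}\ell_1^{\,d-k^2}P^k\\ \ell_2^{\,d-k^2}Q^k\end{pmatrix}. \]
The two entries of the column are coprime, are nonzero for every $t\in\P^1$, and are linearly independent at each $t_i$. So $F$ defines a family of maps of degree $d$, and $F$ is not identically zero for any $t\in\P^1$. Therefore $D_1=2k$.

On the other hand, $P(F(X,Y),t)$ and $Q(F(X,Y),t)$ vanish identically at each $t_i$. So $F\circ F$ is divisible by $(\det A)^k$, and $D_2\leq2k(d+1)-2k^2$. Now (\ref{eq: family}) gives the inequality in Theorem \ref{thm: sharp}(2), and the asymptotic formula follows from Theorem \ref{thm: main}.

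\subsection{Nearly Extremal Families}
Let $d\geq14$ and $n=d+1$. For a binary form $\Psi$, write $\nabla\Psi=(\Psi_Y,-\Psi_X)$. This classical construction is $\mathrm{SL}_2$-equivariant; compare \cite{DM}. Let $V=(\P^1)^n\times\P^2$ parametrize $n$ linear forms $\ell_i$ and one quadratic form $q$, each up to scalars, and set
\[ F=\nabla q\circ\nabla\Psi,\qquad\Psi=\ell_1\cdots\ell_n. \]
When $\Psi$ and $q$ both have simple roots, $F$ is the lift of a map $f$ of degree $d$. The coefficients of $F$ are sections of $H=\Ocal(1,\dots,1)$, and those of $F\circ F$ are sections of $(d+1)H$.

For $I\subset\{1,\dots,n\}$, let $\Sigma_I\subset V$ be the locus where $q$ is a square $\ell^2$ and $\ell_i$ is proportional to $\ell$ for all $i\in I$. It is smooth and irreducible.

\begin{lem}\label{lem: vanishing}
The common zeros of the coefficients of $F$ have codimension at least two. If $|I|=j$, this zero set does not contain $\Sigma_I$, whereas every coefficient of $F\circ F$ has multiplicity at least $j$ along $\Sigma_I$.
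\end{lem}

\begin{proof}
If $F=0$, then $q$ is a square. When $q=X^2$ we have $F=(0,-2\Psi_Y)$, which vanishes only if every $\ell_i$ is proportional to $X$. By equivariance, this proves the assertions about $F$.

Consider an arc with parameter $s$ through a point of $\Sigma_I$. We may assume that $q=X^2+O(s)$ and $\ell_i=X+O(s)$ for $i\in I$. Then $\nabla q=(0,-2X)+O(s)$, so the first coordinate of $F$ is $O(s)$. For $i\in I$, both $\ell_i(F)$ and $\partial\ell_i/\partial Y$ are therefore $O(s)$. The product rule gives $\Psi_Y(F)=O(s^j)$ and $\Psi_X(F)=O(s^{j-1})$. Applying $\nabla q$ to $(\Psi_Y(F),-\Psi_X(F))$ shows that $F\circ F=O(s^j)$.
\end{proof}

The next proof adapts the test curves which Keel and McKernan \cite{KM} used to study symmetric divisors on $\overline M_{0,n}$.

\begin{lem}\label{lem: multiplicity}
Let $\Gamma$ be a nonzero section of $\Ocal(a,\dots,a,b)$ on $V$. Let $m_I$ be its multiplicity along $\Sigma_I$, and let $m_k$ be the average of $m_I$ over all $I$ with $|I|=k$. Then
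\[ m_j\leq\frac{j(j-1)}{2d}\,a+\frac b2. \]
\end{lem}

\begin{proof}
The discriminant of $q$ has multidegree $(0,\dots,0,2)$ and multiplicity one along every $\Sigma_I$. Dividing $\Gamma$ by it lowers both sides by one, so we may assume that $m_0=0$.

Let $|I|=k<j$. Fix general forms $\ell_i$ for $i\notin I$, and let $\ell$ vary. This defines a curve $C\cong\P^1$ in $\Sigma_I$ on which $\Ocal(a,\dots,a,b)$ has degree $ka+2b$. Let $\mathcal N$ be the restriction to $C$ of the normal bundle of $\Sigma_I$. It is a quotient of $\Ocal(2)^k\oplus T\P^2|_C$, and hence of $\Ocal(2)^{k+3}$ by the Euler sequence. So each summand of $\mathcal N$ has degree at least two.

The leading form of $\Gamma$ along $\Sigma_I$ restricts to a nonzero section of $\mathrm{Sym}^{m_I}\mathcal N^\vee\otimes\Ocal(ka+2b)$, which is a sum of line bundles of degree at most $ka+2b-2m_I$. For each $i\notin I$, the curve $C$ meets $\Sigma_{I\cup\{i\}}$ at the point $\ell=\ell_i$. There $\Gamma$ has multiplicity at least $m_{I\cup\{i\}}$, so the leading form vanishes to order at least $m_{I\cup\{i\}}-m_I$. Counting zeros gives
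\[ \sum_{i\notin I}\big(m_{I\cup\{i\}}-m_I\big)\leq ka+2b-2m_I. \]
Averaging over $I$, we find $(n-k)m_{k+1}\leq(n-k-2)m_k+ka+2b$. By induction from $m_0=0$,
\[ m_k\leq\frac{k(k-1)}{2(n-1)}\,a+\Big(1-\frac{(n-k)(n-k-1)}{n(n-1)}\Big)b\qquad(k\leq j). \]
For $k=j$, the coefficient of $b$ is at most $1/2$ exactly when $d(d+1-4j)+2j(j-1)\geq0$. This holds for $d=14$, where $j=4$, and for $d\geq15$, where $4j\leq d+1$.
\end{proof}

We produce curves by means of the theorem of Boucksom, Demailly, P\u aun, and Peternell \cite{BDPP}. It states that a divisor on a smooth complex projective variety is pseudo-effective if it has nonnegative degree on every irreducible curve which moves in a family covering the variety.

\begin{prop}\label{prop: curves}
For every rational number $c>d+1-d\theta_d$, there is a nonconstant one-parameter family of maps of degree $d$ over $\Qbar$ with $D_2<cD_1$.
\end{prop}

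\begin{proof}
Choose a birational morphism $\varpi:\widetilde V\to V$ over $\Qbar$, with $\widetilde V$ smooth and projective, on which the coefficients of $F$ and of $F\circ F$ both define morphisms to projective space. We may assume that, for $|I|=j$, multiplicity along $\Sigma_I$ is the order of vanishing along a prime divisor $E_I$ of $\widetilde V$. The pull-backs of $\Ocal(1)$ under the two morphisms are
\[ H_1=\varpi^*H-\Bcal_1,\qquad H_2=(d+1)\varpi^*H-\Bcal_2, \]
with $\Bcal_1$ and $\Bcal_2$ effective. By Lemma \ref{lem: vanishing}, $\Bcal_1$ is $\varpi$-exceptional and contains no $E_I$, while $\Bcal_2\geq jE_I$ for each $I$.

Suppose that $H_2-cH_1$ is pseudo-effective. For rational $\epsilon>0$, the class $H_2-cH_1+\epsilon\varpi^*H$ is then big, so its $m$-th multiple has a nonzero section for some $m>0$. This is a rational section $\Gamma$ of $aH$, with $a=m(d+1-c+\epsilon)$, such that $\mathrm{div}(\varpi^*\Gamma)\geq m(\Bcal_2-c\Bcal_1)$. Since $\Bcal_1$ is exceptional, $\Gamma$ is regular on $V$. It has multiplicity at least $mj$ along each $\Sigma_I$ with $|I|=j$. Lemma \ref{lem: multiplicity} gives
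\[ mj\leq\frac{d+j(j-1)}{2d}\,a,\qquad\text{that is,}\qquad d\theta_d\leq d+1-c+\epsilon. \]
This is false for small $\epsilon$. So $H_2-cH_1$ is not pseudo-effective.

By \cite{BDPP}, there is an irreducible curve $C$ which meets the open set where $f$ has degree $d$ and satisfies $H_2\cdot C<c\,H_1\cdot C$. Spreading out and specializing, we may take $C$ to be defined over $\Qbar$. Since $H_2\cdot C\geq0$, we have $H_1\cdot C\neq0$. The normalization of $C$ parametrizes the required family.
\end{proof}

Along this family, $h(f_t^2)/h(f_t)\to D_2/D_1<c$, which proves the optimality statement in Theorem \ref{thm: iterate}. Moreover, (\ref{eq: family}) with $n=2$ gives
\[ c_d^-(\Qbar)\leq\frac{d(d+1-d\theta_d)}{d^2-1}=\kappa_d-\frac{\theta_d}{d^2-1}<\kappa_d. \]
Together with Theorem \ref{thm: main}, this proves Theorem \ref{thm: sharp}(3).

\end{document}
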